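\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ox}{\otimes}
\newcommand{\too}{\longrightarrow}
\newcommand{\Ve}{V^{\mathrm{even}}}
\newcommand{\Vo}{V^{\mathrm{odd}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The Hilali conjecture for hyperelliptic spaces]
{A short proof of the Hilali conjecture for hyperelliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla, Fres\'an, Mu\~noz and Murillo proved that the sum of the Betti numbers of a hyperelliptic space is at least the total rank of its homotopy groups. We derive this theorem, and a stronger bound, from the Koszul complex and a dimension count, with no division into cases.
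\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A simply connected CW-complex is \emph{elliptic} when its rational homotopy and its rational cohomology both have finite total dimension. In 1990, Hilali \cite{Hi} proposed a comparison between the two.

\begin{conjecture}\label{conj}
Every elliptic space $X$ satisfies
$$
\dim \pi_*(X)\ox\QQ\leq \dim H^*(X,\QQ).
$$
\end{conjecture}

In terms of the minimal model $(\Lambda V,d)$ of $X$, the assertion is that $\dim V\leq \dim H^*(\Lambda V,d)$. We call an elliptic space, and also its model, \emph{hyperelliptic} when
\begin{equation}\label{eq:hyp}
d(\Ve)=0,\qquad d(\Vo)\subset \Lambda^+\Ve\ox\Lambda\Vo .
\end{equation}
The \emph{pure} spaces are those for which, in addition, $d(\Vo)\subset\Lambda\Ve$.

Hilali settled the pure case in \cite{Hi}. With Mamouni \cite{HM1,HM2} he treated several further classes, including hyperelliptic spaces subject to restrictions on their Euler characteristics. The conjecture has also been verified for two-stage spaces \cite{Am} and in formal dimension at most $20$ \cite{CM}. Our purpose is to give a short proof of the following theorem of Fern\'andez de Bobadilla, Fres\'an, Mu\~noz and Murillo \cite{FFMM}.

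\begin{theorem}\label{thm:main}
Every hyperelliptic space satisfies Conjecture \ref{conj}.
\end{theorem}

Put $n=\dim\Ve$ and $r=\dim\Vo-n$, so that $\dim V=2n+r$. The proof in \cite{FFMM} has two stages. The first is the bound $\dim H^*(\Lambda V,d)\geq 2^r$, obtained by adjoining odd generators that kill the even ones. Amann \cite[Introduction]{Am} later gave an elementary version of this step. The second stage uses Halperin's results on Euler characteristics \cite{Ha} and a count of quadratic classes, and deals separately with $r=0$, with $r=1,2$, and with $r\geq3$. This leaves the case $n=r=3$, which is settled by bringing the differential to a normal form and finding explicit cocycles.

We keep the construction of the first stage, in Amann's form. The new point is to apply it to the ideal $J=\Vo\oplus\Lambda^{\geq2}V$ instead of the whole model. This gives
$$
\dim H^*(\Lambda V,d)>2^r+2n-2,
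$$
which implies Theorem \ref{thm:main} for all $n$ and $r$ at once. The second stage is then unnecessary, and neither the pure case nor any structure theorem for elliptic spaces is used. Section \ref{sec:models} fixes notation, and Section \ref{sec:proof} contains the proof.

\section{Minimal models}\label{sec:models}

We work over $\QQ$, and write $h(C)=\dim H^*(C)$ for the total dimension of the cohomology of a complex $C$. The free graded commutative algebra on a graded vector space $V$ is denoted by $\Lambda V$, and the span of the words of length $k$ by $\Lambda^kV$.

From Sullivan's theory \cite[\S\S12 and 15]{FHT} we need only the translation into algebra. An elliptic space $X$ has a minimal model $A=(\Lambda V,d)$, where $V$ is concentrated in degrees $\geq2$, the differential $d$ is a derivation of degree $1$ with $d(V)\subset\Lambda^{\geq2}V$, and
$$
\dim V=\dim\pi_*(X)\ox\QQ,\qquad h(A)=\dim H^*(X,\QQ).
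$$

Choose homogeneous bases $x_1,\dots,x_n$ of $\Ve$ and $y_1,\dots,y_{n+r}$ of $\Vo$. Let $E=\Lambda(u_1,\dots,u_n)$ be the exterior algebra on new generators with $\deg u_i=\deg x_i-1$. The \emph{Koszul complex} is the differential algebra
$$
K=(\Lambda\Ve\ox E,\partial),\qquad \partial u_i=x_i,\quad \partial x_i=0 .
$$
It is the tensor product of the algebras $\Lambda(x_i,u_i)$, each of which has cohomology $\QQ$. So its part of positive degree, $K^+$, is acyclic. Since $\partial$ raises the word length in the $x_i$ by exactly one, we obtain in particular an exact sequence
\begin{equation}\label{eq:koszul}
0\too\QQ\too E\stackrel{\partial}{\too}\Ve\ox E\stackrel{\partial}{\too}\Lambda^2\Ve\ox E .
\end{equation}

\section{The hyperelliptic case}\label{sec:proof}

The result that we shall establish is the following.

\begin{theorem}\label{thm:bound}
Let $A=(\Lambda V,d)$ be a hyperelliptic minimal model with $n$ even generators and $n+r$ odd generators. Then $h(A)>2^r+2n-2$.
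\end{theorem}

The ideal $J=\Vo\oplus\Lambda^{\geq2}V$ contains the image of $d$, and $d$ vanishes on its complement $\QQ\oplus\Ve$. Thus $A=\QQ\oplus\Ve\oplus J$ as complexes, and
\begin{equation}\label{eq:split}
h(A)=n+1+h(J).
\end{equation}
In particular $h(J)$ is finite. We write $B=A/J=\QQ\oplus\Ve$.

\subsection{Killing the even generators}

Extend $d$ and $\partial$ to derivations of $A\ox E$ by $du_i=0$ and $\partial y_j=0$. Their sum $D=d+\partial$ is a differential, because it agrees with $d$ on $A$ and $D^2u_i=dx_i=0$. As $J$ is a differential ideal, there is a short exact sequence of complexes
\begin{equation}\label{eq:ses}
0\too J\ox E\too A\ox E\too B\ox E\too0 .
\end{equation}
We handle its first two terms as in \cite[\S4.2]{FFMM} and \cite{Am}.

\begin{lemma}\label{lem:kill}
We have $h(J\ox E)\leq 2^nh(J)$ and $h(A\ox E)=2^{n+r}$.
\end{lemma}

\begin{proof}
Consider the subcomplexes $J_i=J\ox\Lambda(u_1,\dots,u_i)$. The quotient $J_i/J_{i-1}$ is a shifted copy of $J_{i-1}$, so $h(J_i)\leq2h(J_{i-1})$. This proves the inequality.

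For the equality, write $A\ox E=K\ox\Lambda\Vo$. Let $F_p$ be spanned by the products $\kappa w$ with $\kappa\in K^+$ and $w\in\Lambda\Vo$ of degree at most $p$. For such $w$ we have $dw\in F_{p-1}$, by (\ref{eq:hyp}) and because $\deg x_i\geq2$. Hence the $F_p$ form a finite filtration of $K^+\ox\Lambda\Vo$ by subcomplexes, and each $F_p/F_{p-1}$ is a direct sum of shifted copies of $(K^+,\partial)$. So $K^+\ox\Lambda\Vo$ is acyclic. The quotient of $A\ox E$ by it is $(\Lambda\Vo,0)$, which has dimension $2^{n+r}$.
\end{proof}

\subsection{Lifting cohomology classes}

Next we compute the cohomology of the third term of (\ref{eq:ses}), and bound the part of it that lifts to the middle term.

\begin{lemma}\label{lem:lift}
We have $h(B\ox E)=(n-1)2^n+2$, and the induced map $f\colon H^*(A\ox E)\to H^*(B\ox E)$ has rank at most $2^n$.
\end{lemma}

\begin{proof}
The differential of $B\ox E=E\oplus(\Ve\ox E)$ is $\partial$ on the first summand and zero on the second. By (\ref{eq:koszul}) its rank is $2^n-1$, so
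$$
h(B\ox E)=(n+1)2^n-2(2^n-1)=(n-1)2^n+2 .
$$

Let $Q_j\in\Lambda^2V$ be the quadratic part of $dy_j$. It has even degree, and by (\ref{eq:hyp}) each of its monomials contains an even generator. Hence $Q_j\in\Lambda^2\Ve$. Given a cocycle $z\in A\ox E$, write
$$
z\equiv a+b+\sum_j y_je_j \pmod{\Lambda^{\geq2}V\ox E},
$$
with $a,e_j\in E$ and $b\in\Ve\ox E$. The image of $z$ in $B\ox E$ is $a+b$. Since $D$ raises the word length in $V$ by at least one,
$$
0=Dz\equiv\partial a-\sum_j y_j\,\partial e_j+\Big(\partial b+\sum_jQ_je_j\Big)\pmod{\Lambda^{\geq3}V\ox E}.
$$
The three terms lie in $\Ve\ox E$, in $(\Vo\cdot\Ve)\ox E$ and in $\Lambda^2\Ve\ox E$ respectively, so each of them vanishes. The first two give $\partial a=\partial e_j=0$, and by (\ref{eq:koszul}) the elements $a$ and $e_j$ are scalars. The third then gives $\partial b\in\Lambda^2\Ve$.

Thus $z\mapsto(a,\partial b)$ is a linear map from the cocycles of $A\ox E$ to $\QQ\oplus\Lambda^2\Ve$. If $z$ is in its kernel, then $a+b=b\in\partial E$ by (\ref{eq:koszul}), so $f[z]=0$. Therefore
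\[
\rank f\leq1+\dim\Lambda^2\Ve=1+n+\binom n2\leq2^n. \qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:bound} and \ref{thm:main}}

The long exact sequence of (\ref{eq:ses}) and the two lemmas give
\begin{align*}
2^nh(J)\geq h(J\ox E)&=\dim\ker f+\dim\coker f\\
&=h(A\ox E)+h(B\ox E)-2\rank f\\
&\geq 2^{n+r}+(n-3)2^n+2 .
\end{align*}
So $h(J)>2^r+n-3$, and (\ref{eq:split}) yields $h(A)>2^r+2n-2$. This is Theorem \ref{thm:bound}.

Since $2^r\geq r+1$ for every integer $r$, the integer $h(A)$ exceeds $2n+r-1$. Hence $h(A)\geq2n+r=\dim V$, which is Theorem \ref{thm:main}. \qed

\begin{remark}
By \cite[Theorem 1]{Ha}, an elliptic space has $r\geq0$, and its Euler characteristic vanishes when $r\geq1$. In the latter case $h(A)$ is even, and Theorem \ref{thm:bound} becomes
$$
h(A)\geq2^r+2n .
$$
This estimate, obtained for pure spaces in \cite[\S3.3]{FFMM} from a semicontinuity theorem for Tor, therefore holds for all hyperelliptic spaces with $r\geq1$. It is an equality for products of odd spheres and for $S^2\times S^3$. For $r=0$, the bound $h(A)\geq2n$ is attained by $S^2$ and $S^2\times S^2$.
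\end{remark}

\end{document}
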